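# What short lists cost when school choice lotteries are revealed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many school districts cap the length of preference lists, and some now tell students their lottery numbers before they apply. This paper shows that such disclosure makes a cap almost harmless when schools are large. For arbitrary priorities, independent heterogeneous preferences and any list length, every equilibrium gives every student, up to a negligible error, the expected utility she would get from deferred acceptance with complete lists and slightly fewer seats. If schools have at least $q$ seats and the market has size polynomial in $q$, the fraction of seats lost is of order $((\log q)^2/q)^{1/3}$. This order is exact for every cap of two or more. When the lottery is hidden, the loss can exceed a quarter of the seats even if students may rank all schools but one.

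## 1 Introduction

A short list forces a family to guess which schools are within reach. The Deferred Acceptance (DA) mechanism was designed to remove such guessing, but most districts that use it cap the number of schools a student may rank. Many also break priority ties by a lottery whose result students do not see when they apply.

Huang and Zhang (2025) propose replacing this **Cover policy** with a **Reveal policy**, under which each student learns her lottery number first. New York City has done so since 2022. They show that, when all students rank the schools identically and there are no priorities, revealing the lottery reproduces the outcome of DA with complete lists. With neighborhood priorities they obtain a similar result by publishing further statistics. They also raise two questions that their models do not settle. How much can disclosure achieve in more realistic markets? And how does it compare with allowing longer lists?

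The difficulty is that one student's caution can cost another student her seat. Suppose that a student slightly prefers school B to school C, but leaves B off her list because C is safer. She loses little. However, she takes a seat at C, which makes C risky for others, who then change their lists as well. With general priorities, a single application can also start a cycle of rejections that changes the entire intake of a school. Knowing one's own lottery number removes neither risk.

This paper bounds the combined effect, measuring it in seats. The benchmark is DA with complete truthful lists after a fraction $\varepsilon$ of each school's seats has been removed. We ask how small $\varepsilon$ can be if every student is to do as well as in this benchmark in every equilibrium with short lists. Let $q$ be a lower bound on capacities, and let $\Lambda$ be a logarithmic measure of the size of the market, defined below.

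Our main result, Proposition 1, shows that under the Reveal policy
$$\varepsilon=12\,(\Lambda^2/q)^{1/3}$$
suffices for every list length. Priorities are arbitrary, students need not be identically distributed, and the number of schools enters only through $\Lambda$. We assume neither a unique stable matching nor a symmetric equilibrium. For common and neighborhood priorities, the two structures that Huang and Zhang study, Proposition 2 makes the comparison at equal capacities. Each student keeps almost all of her utility from unconstrained DA, and she needs to be told only her own lottery number.

Sampling error alone would suggest a square root in place of the cube root. We prove the square-root bound for one-school lists. For every longer list, however, Proposition 3 shows that the cube root is correct up to a constant factor, even if the whole lottery is published. A chain of increasingly unlikely events can sustain cautious fallback choices that eventually displace a large group of students. Finally, Proposition 4 shows that longer lists do not substitute for disclosure. Under the Cover policy the loss need not vanish even when students may rank all schools but one.

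These results have limits. They require independent types, so they exclude aggregate uncertainty about which schools are popular. The constants are too large to calibrate schools of ordinary size. The guarantee is also one-sided: it does not say that equilibria are stable, or that revealing beats covering in every market.

**Related literature.** Naghizadeh and Wang (2026) extend Huang and Zhang's comparison to heterogeneous rankings. With one seat per school and one-school lists, they show that revealing can lower both the match rate and welfare relative to covering. Our benchmark is instead unconstrained DA, and our schools are large.

Haeringer and Klijn (2009) show that, with complete information, constrained DA can have unstable equilibria unless priorities are acyclic. For large markets in which students know their scores, Fack, Grenet and He (2019) show that some sequence of equilibria is asymptotically stable. Artemov, Che and He (2023) obtain asymptotic stability for all regular robust equilibria, with a fixed number of schools and full support. Regularity requires students to submit their complete true rankings with probability bounded away from zero, which a binding cap forbids. Our Assumption 2 serves a similar purpose and is compatible with any cap. Beyhaghi, Saban and Tardos (2017) and Agarwal and Cole (2022) study short lists in particular random preference models. Arribillaga, Neme and Torres-Martínez (2026) study truncated truthful lists. To our knowledge, no earlier result gives each student a guarantee of this kind in all equilibria under arbitrary priorities.

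We use the cutoff description of stable matchings of Azevedo and Leshno (2016). Kannan, Morgenstern, Roth and Wu (2015) use spare seats to absorb noise in admission thresholds. Vijaykumar (2021) proves that cutoffs concentrate in random serial dictatorship with many schools and fixed reports. Measuring a strategic loss by the resources that offset it follows Bulow and Klemperer (1996) and Roughgarden and Tardos (2002).

## 2 A general model

### 2.1 Setup

There are $n$ students and a set $S$ of $m$ schools. School $s$ has $q_s\ge q$ seats, and $q(A)=\sum_{s\in A}q_s$. The type $\theta_i$ of student $i$ specifies her acceptable schools, distinct utilities $v_{is}\in(0,1]$ for them, and a score $r_{is}\in[0,1]$ at every school. Being unmatched, written $\emptyset$, gives utility $0$. Lower scores have higher priority. Types are independent across students, and each score has an atomless distribution. Within a type, utilities and scores may be correlated in any way.

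The leading case is a single lottery. Each student draws a uniform number $\pi_i\in[0,1]$, independently of everything else. If a school has priority classes $0,\dots,H-1$, her score there is $(\text{class}+\pi_i)/H$. Under the **Reveal policy** she knows $\theta_i$. Under the **Cover policy** she knows her utilities and classes but not $\pi_i$. The model also includes school-specific lotteries and test scores. It includes publication of the whole lottery order as well: condition on the order, and draw the $k$th student's number from the $k$th of $n$ equal subintervals.

Each student submits a list $L_i$ of at most $\ell$ schools, and student-proposing DA produces the matching $\mu$. An *equilibrium* is a Bayesian Nash equilibrium, possibly mixed and asymmetric. We exclude only two weakly dominated choices: listing an unacceptable school, and failing to list one's only acceptable school. The pairs $Z_i=(\theta_i,L_i)$ are independent.

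The *menu* $M_i$ consists of $\emptyset$ and the schools that $i$ would obtain by listing them alone. It depends only on her scores and on $Z_{-i}$. DA is stable with respect to the submitted lists (Gale and Shapley, 1962) and strategy-proof (Dubins and Freedman, 1981; Roth, 1982). Strategy-proofness implies that, whatever list she submits, she receives the first school on it that belongs to $M_i$, and is unmatched if there is none.

Fix $\gamma\in(0,1)$. Call a student *separated* if her utilities differ from one another, and from $0$, by at least $\gamma$.

**Assumption 1.** The expected number of students who are not separated is at most one.

**Assumption 2.** For every student and every school $s$, conditional on her scores, the probability that $s$ is her only acceptable school is at least $\gamma$.

Our bounds depend on $\gamma$ only through
$$\Lambda=\ln\frac{6n^2m^2}{\gamma^2},\qquad \rho=e^{-\Lambda}.$$
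We may therefore take $\gamma$ to be any fixed negative power of $nm$. Assumption 1 then holds for a fixed finite set of utility values, and for utilities whose differences have bounded densities. Assumption 2 can be met by a perturbation that, with probability close to one, changes no student's type.

### 2.2 Reveal policy

Let $\nu$ be the **benchmark**: the outcome of DA with complete truthful lists, the same types, and capacities $\lfloor(1-\varepsilon)q_s\rfloor$. Let $U_i=E[v_{i\mu_i}\mid\theta_i]$ and $V_i=E[v_{i\nu_i}\mid\theta_i]$. Throughout this section, $\varepsilon<1$ satisfies
$$\varepsilon\ \ge\ \begin{cases}12\,(\Lambda/q)^{1/2}&\text{if }\ell=1,\\[2pt] 12\min\{(\Lambda^2/q)^{1/3},\ (m\Lambda/q)^{1/2}\}&\text{if }\ell\ge2.\end{cases}\tag{1}$$
In all cases $\varepsilon^2q\ge144\Lambda$.

**Proposition 1.** *Under Assumptions 1 and 2, in every equilibrium under the Reveal policy:*

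1. *With probability at least $1-\gamma$, every student's menu contains an outcome at least as good as $\nu_i$.*
2. *Interim, the total shortfall over all students satisfies $\sum_i E\,(V_i-U_i)^+\le\gamma$.*
3. *Ex post, the expected number of students who prefer $\nu_i$ to $\mu_i$ is at most $2\varepsilon n+2$.*

The proof uses three lemmas and the Chernoff bounds. If $X$ is a sum of independent indicators, then
$$P(X\ge x)\le e^{-(x-EX)^2/(2x)}\ \text{ for }x\ge EX,\qquad P(X\le x)\le e^{-(EX-x)^2/(2EX)}\ \text{ for }x\le EX.$$

The first lemma collects standard facts about cutoffs. Given lists of any length and $c\in[0,1]^m$, student $i$ *affords* $s$ if $r_{is}\le c_s$. Her *demand* $d_i(c)$ is the first listed school that she affords, or $\emptyset$. Let $N_s(c)$ be the number of students who demand $s$.

**Lemma 1.** *The following hold for any capacities.*

*(a) If $N_s(c)\le q_s$ for all $s$, DA gives each student $d_i(c)$ or an outcome listed above it.*

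*(b) If $N_s(c)>q_s$ whenever $c_s<1$, DA gives each student $d_i(c)$ or an outcome below it.*

*(c) For random lists and scores, there are cutoffs $c(\kappa)$, nondecreasing in $\kappa>0$, such that $EN_s(c(\kappa))\le\kappa q_s$, with equality whenever $c_s(\kappa)<1$.*

*Proof.* (a) Consider the first time that a school $s$ rejects a student who affords it. At least $q_s+1$ students who afford $s$ have then applied to it. They were previously rejected only by schools that they do not afford, so they all demand $s$. This is a contradiction.

(b) Let $S'$ be the set of schools that admit a student who does not afford them. These schools have $c_s<1$. By stability, a student who demands $s\in S'$ receives $s$ or a school listed above it. She does not afford any school listed above $s$, so in either case she is assigned within $S'$. Hence $\sum_{s\in S'}N_s(c)\le q(S')$, which forces $S'$ to be empty.

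(c) The function $EN_s$ is continuous and nondecreasing in $c_s$, vanishes at $c_s=0$, and is nonincreasing in the other cutoffs. Map $c$ to the vector whose $s$th entry is the largest $x\in[0,1]$ with $EN_s(x,c_{-s})\le\kappa q_s$. This map is monotone in $c$ and $\kappa$. Its greatest fixed point, which exists by Tarski's theorem, has the stated properties. ∎

Now fix cutoffs $T$. Say that $s$ *fails* if, in $\mu$, it is full and all its admitted students have scores at most $T_s$. Let $p_s$ be the probability that $s$ fails.

Different schools may fail in different realizations. The next lemma combines these realizations into one pessimistic assignment that nearly fills all such schools at once. It is a probabilistic version of the lattice property, by which giving each student the worse of two stable assignments yields a matching (Knuth, 1976, who credits Conway).

**Lemma 2.** *For any strategy profile and any $\eta\in(0,1)$, there are functions $w_i$ of $Z_i$, with values in $S\cup\{\emptyset\}$, such that:*

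*(a) $P(\mu_i=w_i\mid Z_i)\ge\eta$ whenever $w_i$ is a school;*

*(b) every school with $p_s>3nm\eta$ satisfies*
$$\sum_iP(w_i=s,\ r_{is}\le T_s)\ \ge\ q_s-\sqrt{2q_s\ln(1/\eta)}-1.$$

*Proof.* For each $s$, divide $[0,T_s]$ into at most $n$ intervals, each containing at most one student's score at $s$ in expectation. For such an interval $J$, let $B_{sJ}$ be the event that $s$ is full and its worst admitted score lies in $J$. Consider the following pairs $(B,\mathcal F)$ of an event and a $\sigma$-field:

- each $B_{sJ}$, paired with the trivial $\sigma$-field;
- each event $\{\mu_i=o\}$, for $o\in S\cup\{\emptyset\}$, paired with $\sigma(Z_i)$.

There are at most $3nm$ pairs.

We first discard unlikely outcomes. Let $G_0$ be the sure event. Obtain $G_{h+1}$ from $G_h$ by deleting $B\cap\{P(G_h\cap B\mid\mathcal F)<\eta\}$ for every pair, and let $G=\bigcap_hG_h$. Fix a pair, and let $\tau$ be the first $h$ at which its conditional probability is below $\eta$. This index is $\mathcal F$-measurable. The pair deletes only $G_\tau\cap B$, on $\{\tau<\infty\}$, and this set has probability at most $\eta$. On $\{\tau=\infty\}$, the conditional probabilities decrease to a limit of at least $\eta$. Therefore $P(G)\ge1-3nm\eta$, and for every pair,
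$$P(G\cap B\mid\mathcal F)\ \text{ is almost surely either }0\text{ or at least }\eta.$$

Among the outcomes $o$ with $P(G\cap\{\mu_i=o\}\mid Z_i)>0$, let $w_i$ be the last on $i$'s list, counting $\emptyset$ as last of all. If there is no such outcome, let $w_i=\emptyset$. This gives (a).

Suppose that $p_s>3nm\eta$. Then $s$ fails with positive probability within $G$. Let $J$ be the lowest interval with $P(G\cap B_{sJ})>0$. This probability is at least $\eta$. Almost surely within $G$, school $s$ rejects no applicant whose score lies below $J$, since such a rejection would put its worst admitted score in a lower interval. So a student who lists $s$ and has a score below $J$ has conditional probability zero of ending below $s$ within $G$.

Almost surely on $G\cap B_{sJ}$, each of the $q_s$ students admitted to $s$ has $P(G\cap\{\mu_i=s\}\mid Z_i)>0$. Each of them therefore either has $r_{is}\in J$, or has $w_i=s$ and $r_{is}\le T_s$. The number $X$ of all students satisfying one of these two conditions is a sum of independent indicators, and $P(X\ge q_s)\ge\eta$. The Chernoff bound gives $EX\ge q_s-\sqrt{2q_s\ln(1/\eta)}$. Scores in $J$ contribute at most one to $EX$. ∎

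Let $b_i$ be student $i$'s favorite acceptable school among those she affords at $T$, or $\emptyset$ if there is none. The next lemma is the core of the argument. It says that cutoffs which leave some room under true preferences remain attainable in equilibrium.

**Lemma 3.** *Suppose that Assumptions 1 and 2 hold and that $\sum_iP(b_i=s)\le(1-\varepsilon/2)q_s$ for every $s$. Then, in every equilibrium under the Reveal policy,*
$$\sum_iP(b_i\notin M_i)\le\gamma/6.$$

*Proof.* **Step 1: two consequences of equilibrium.** Condition on $i$'s scores and on $Z_{-i}$, and suppose that $r_{is}\le T_s$ and $s\notin M_i$. With probability at least $\gamma$, she accepts only $s$. She then lists it and is rejected, so $s$ fails. Hence
$$P(b_i=s,\ s\notin M_i)\le p_s/\gamma.\tag{2}$$

Let $D_i$ be the event that $\mu_i$ is a school worse than $b_i$. Every separated student satisfies
$$P(D_i\mid Z_i)\le\frac2\gamma\,P(b_i\notin M_i\mid Z_i).\tag{3}$$
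This is trivial unless she lists a school worse than $b_i$. In that case she could instead submit her listed schools that are better than $b_i$, in true order, followed by $b_i$. This list is no longer than $L_i$. When $b_i\in M_i$, the change never hurts her, and it gains at least $\gamma$ on $D_i$. When $b_i\notin M_i$, it loses at most $1$. Optimality gives $\gamma P(D_i,\,b_i\in M_i\mid Z_i)\le P(b_i\notin M_i\mid Z_i)$, and (3) follows.

By (2), it suffices to show that $p_s\le\rho$ for all $s$, because $nm\rho/\gamma\le\gamma/6$. Let
$$A_k=\{s:p_s>\rho^k\},\qquad A_1\subseteq A_2\subseteq\cdots,$$
and suppose that $A_1$ is nonempty.

**Step 2: likely failures require less likely failures.** Apply Lemma 2 with $\eta=\rho^k/(3nm)\ge\rho^{k+1}$. Count the students for whom $w_i$ lies in $A_k$ and is affordable at $T$. Each of them likes $b_i$ at least as much as $w_i$. They fall into three groups.

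- Those with $b_i\in A_{k+1}$ number at most $(1-\varepsilon/2)q(A_{k+1})$ in expectation.
- Those who are not separated number at most one in expectation.
- The rest have $b_i\notin A_{k+1}$, so $b_i$ is strictly better than $w_i$. By Lemma 2(a), they have $P(D_i\mid Z_i)\ge\eta$. By Markov's inequality, (3) and (2), their expected number is at most
$$\sum_i\sum_{s\notin A_{k+1}}\frac{2p_s}{\gamma^2\eta}\le\frac{6n^2m^2\rho}{\gamma^2}=1.$$

Comparing this count with Lemma 2(b) gives
$$\sum_{s\in A_k}\Big(q_s-\sqrt{2(k+1)\Lambda q_s}-1\Big)\le(1-\varepsilon/2)\,q(A_{k+1})+2.$$
Since $q_s\ge q\ge144\Lambda$ and $\Lambda>1$, it follows that
$$\Big(1-3\sqrt{k\Lambda/q}\Big)\,q(A_k)\le(1-\varepsilon/2)\,q(A_{k+1}).\tag{4}$$

**Step 3: the sets cannot keep growing.** Suppose that $\varepsilon^2q\ge144K\Lambda$. Then (4) gives $q(A_{k+1})\ge(1+\varepsilon/4)\,q(A_k)$ for all $k\le K$.

If $\varepsilon\ge12(m\Lambda/q)^{1/2}$, take $K=m$. Each step adds a school, so $A_{K+1}$ contains more than $m$ schools, which is impossible.

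If $\varepsilon\ge12(\Lambda^2/q)^{1/3}$, take $K=\lceil3\Lambda/\varepsilon\rceil\le4\Lambda/\varepsilon$, which satisfies the condition. Since $\ln(1+\varepsilon/4)\ge\varepsilon/5$, we obtain $q(A_{K+1})\ge e^{3\Lambda/5}>nm$. But a school that can fail has at most $n$ seats, so this is also impossible.

Finally, let $\ell=1$, and take $w_i$ to be the school that $i$ lists. A school fails only if $q_s$ students who afford it list it. So the Chernoff bound gives the inequality of Lemma 2(b), with $\eta=\rho$, for every $s\in A_1$. A separated student lists a school worse than $b_i$ only if $P(b_i\notin M_i\mid Z_i)\ge\gamma$. By (2), such students with $b_i\notin A_1$ number at most $nm\rho/\gamma^2\le1$ in expectation. The count in Step 2 now gives (4) with $k=1$ and with $A_1$ on both sides. This contradicts (1). ∎

*Proof of Proposition 1.* Apply Lemma 1(c) to complete truthful lists, and let $T=c(1-\varepsilon/2)$. If $T_s<1$, the demand for $s$ exceeds $(1-\varepsilon)q_s$ except with probability $e^{-\varepsilon^2q/8}\le\rho^2$. By Lemma 1(b), except with probability $m\rho^2$, no student prefers $\nu_i$ to $b_i$. Together with Lemma 3, this proves part 1.

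Each student can list $b_i$ alone, so $U_i\ge v_{ib_i}-P(b_i\notin M_i\mid\theta_i)$. Therefore $\sum_iE(V_i-U_i)^+\le\gamma/6+nm\rho^2\le\gamma$, which is part 2.

For part 3, set aside four groups of students:

- those who prefer $\nu_i$ to $b_i$;
- those who are not separated;
- separated students for whom $D_i$ occurs;
- those with $P(b_i\notin M_i\mid Z_i)>1/2$.

By the preceding bounds, (3) and Lemma 3, their expected numbers are at most $1/36$, $1$, $1/3$ and $1/3$. Any other student who prefers $\nu_i$ to $\mu_i$ is unmatched and has $b_i\neq\emptyset$. Listing $b_i$ would give her expected utility at least $\gamma/2$, so $P(\mu_i\ne\emptyset\mid Z_i)\ge\gamma/2$.

Apply Lemma 1(c) to the equilibrium lists, and let $x=c(1-\varepsilon)\le y=c(1+\varepsilon)$. By the Chernoff bounds and Lemma 1(a) and (b), outside an event of probability at most $2m\rho^2$, every $\mu_i$ lies between $d_i(x)$ and $d_i(y)$. So the remaining students with $d_i(x)\ne\emptyset$ or $d_i(y)=\emptyset$ number at most $n(1+2/\gamma)\,2m\rho^2\le1/6$ in expectation.

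It remains to count the students with $d_i(x)=\emptyset\ne d_i(y)$. If $x_s<1$, then $EN_s(x)=(1-\varepsilon)q_s\ge\frac{1-\varepsilon}{1+\varepsilon}EN_s(y)$. If $x_s=1$, then $EN_s(x)\ge EN_s(y)$, because $y_s=1$ and $y\ge x$. Summing over schools, the expected number of these students is at most $2\varepsilon n$. Adding all the terms gives part 3. ∎

Assumption 2 is used only to prove (2). It can be dropped if $\ell=1$ or if all schools rank students in the same order. In those cases, $s\notin M_i$ means that students with better scores fill $s$ whatever $i$ lists. In general it cannot be dropped, as the following large-school version of an example of Roth (1982) shows.

**Example 1.** Let $\ell=2$. Schools $a$ and $s$ have $2q$ seats each, and schools $b,u,u'$ have $6q$ seats each. There are three groups of students.

| Group | Size | Preferences | List |
|---|---|---|---|
| $X$ | $2q$ | $a\succ b\succ s$ | $(a,s)$ |
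| $Y$ | $2q$ | $s\succ a$ | $(s,a)$ |
| $O$ | $q$ | $s\succ u\succ u'$ | $(u,u')$ |

School $a$ ranks $Y$ above $X$. School $s$ ranks $X$ above $O$ above $Y$. Groups $X$ and $Y$ receive their first choices. If a member of $O$ applies to $s$, she displaces a member of $Y$, who displaces a member of $X$ from $a$, who displaces another member of $Y$ from $s$. This continues until $X$ fills $s$ and the applicant is rejected. So the lists form an equilibrium, and $O$ receives $u$.

With complete lists and only half the seats, $O$ receives $s$. To see this, apply Lemma 1(a) with $a$ closed, $b$ open to all, and $s$ open to $X$ and $O$. The loss thus persists for every $q$.

### 2.3 Common and neighborhood priorities

Consider a single lottery with two classes at each school: neighborhood students and all others. A student may belong to any number of neighborhoods. Suppose that the expected number of neighborhood students at each school $s$ is at most $(1-\alpha)q_s$, where $\alpha>0$. Common priority is the case $\alpha=1$.

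**Proposition 2.** *Under Assumptions 1 and 2, let $V_i^0$ be student $i$'s ex-ante expected utility under DA with complete lists and full capacities. In every equilibrium under the Reveal policy, every student satisfies*
$$E\,U_i\ \ge\ (1-2\varepsilon/\alpha)\,V_i^0-\gamma.$$

*Proof.* Let $\lambda=1-2\varepsilon/\alpha$, which we may assume is positive. Let $T^+=c(1+\varepsilon)$ for complete truthful lists. Neighborhood students alone cannot generate expected demand $(1+\varepsilon)q_s$. So at $T^+$ each school admits its neighborhood students, together with all students whose lottery numbers are at most some $\tau_s$. Define $T$ by replacing each $\tau_s$ with $\lambda\tau_s$.

Condition on a student's utilities and classes. With probability $\lambda$ we have $\pi_i\le\lambda$, and her demand at $T$ is then distributed as her demand at $T^+$. Otherwise she affords only her neighborhood schools. The expected demand for $s$ at $T$ is therefore at most
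$$\lambda(1+\varepsilon)q_s+(1-\lambda)(1-\alpha)q_s\le(1-\varepsilon)q_s.$$
Lemma 3 applies, and gives $EU_i\ge\lambda\,Ev_{i,d_i(T^+)}-\gamma/6$. By Lemma 1(b) and the Chernoff bound, $V_i^0\le Ev_{i,d_i(T^+)}+m\rho^2$. ∎

## 3 Two lower bounds

Both constructions use a single lottery, and students not named in a school's priority classes form its last class. To meet Assumption 2, each student independently becomes a *stray* with probability $m\gamma$. A stray keeps her scores but accepts only one school, chosen uniformly at random. Unless stated otherwise, a student's first and second choices have utilities $1$ and $1/2$.

### 3.1 The cube root is exact

**Proposition 3.** *For every $\ell\ge2$ there is a sequence of markets satisfying Assumptions 1 and 2, with $q\to\infty$ and $\Lambda=O(\ln q)$, in which a group of $q$ students has the following properties.*

1. *In the benchmark with $\varepsilon=\frac1{120}(\Lambda^2/q)^{1/3}$, all of them are matched with probability tending to one.*
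2. *In some equilibrium under the Reveal policy, with probability at least $2^{-\ell}$, none of them has an acceptable school in her menu.*

*The same strategies form an equilibrium whatever is disclosed about the lottery.*

The construction links many copies of the rejection cycle in Example 1. Group $X_k$ needs a fallback in case it loses school $a_k$. It chooses the safe school $s_k$ over the slightly better $s_{k+1}$, because losing $a_k$ is evidence that group $X_{k+1}$ has filled $s_{k+1}$. The last group fears an ordinary fluctuation in demand. The first group falls often, and it displaces the group $X_0$.

*Proof.* **The market.** Let $t$ be an integer that is large relative to $\ell$. Set
$$q=\lceil t^3/\ln t\rceil,\qquad \varepsilon_0=\frac{t^2}{2q},\qquad\gamma=t^{-200},\qquad x_k=q+\lceil2t^{3/2}\rceil+4t(k-2)\quad(2\le k\le t+2).$$
Let $f_0=q$ and $f_k=\lceil f_{k-1}/(1-\varepsilon_0)\rceil$. Then $f_t\le(q+t)e^{2\varepsilon_0t}\le t^4$. The schools are as follows.

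| School | Seats | Priority classes, best first |
|---|---|---|
| $s_k$, $1\le k\le t$ | $f_k$ | $X_k$; $X_{k-1}$; $Y_k$ (if $k\ge2$) |
| $a_k$, $2\le k\le t$ | $f_k+t$ | $Y_k$ together with all $R_{jk}$; $X_k$ |
| $z_j$, $1\le j\le t^2$ | $x_{t+1}$ | its crowd; $X_{tj}$; $R_{jt}$; $\dots$; $R_{j2}$ |
| $a_1,e_1,\dots,e_{\ell-2}$ | $t^{10}$ | its crowd; $X_1\cup\dots\cup X_t$ |

The *crowd* of $z_j$ has $2q$ members, and the crowd of each school in the last row has $2t^{10}$. Each crowd member independently accepts only her own school with probability $1/2$, and otherwise accepts none. The other students are as follows.

| Group | Size | Acceptable schools |
|---|---|---|
| $X_0$ | $q$ | $s_1$ |
| $X_k$, $1\le k\le t$ | $f_k$ | $e_1\succ\dots\succ e_{\ell-2}\succ a_k\succ s_{k+1}\succ s_k$ |
| $Y_k$, $2\le k\le t$ | $f_k$ | $s_k\succ a_k$ |
| $R_{jk}$, $1\le j\le t^2$, $2\le k\le t$ | $4t$ | $z_j\succ a_k$ |

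Group $X_t$ is divided into $t^2$ subgroups $X_{tj}$ of size at most $t^2$. For $X_{tj}$, school $z_j$ takes the place of $s_{t+1}$. For $k\ge1$, members of $X_k$ have evenly spaced utilities in $(3/4,1]$ for the $e$-schools, and utilities $3/4$, $1/4+\gamma$ and $1/4$ for their last three schools.

We have $n\le t^{11}$ and $m\le t^3$, so the expected number of strays is at most $t^{-186}$. Also $\Lambda\le430\ln t$, which gives $\frac1{120}(\Lambda^2/q)^{1/3}\le\varepsilon_0$ for large $t$.

Let $\xi_j$ be the number of members of $z_j$'s crowd who accept it, before strays are drawn. It is binomial with parameters $(2q,1/2)$. Write $\varphi$ for its probability function. We have $\varphi(q)\ge1/(2q+1)$ and $\varphi(q+d+1)/\varphi(q+d)\ge1-(2d+1)/q$. Together with Hoeffding's inequality, this gives, for $0\le d\le d'\le5t^2$,
$$\varphi(q+d')\ge e^{-2(d'^2-d^2)/q}\,\varphi(q+d),\qquad P(\xi_j\ge q+d)\le e^{-d^2/q}.\tag{5}$$

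**The benchmark.** Close all $a$- and $e$-schools. Open $s_k$ to $X_k$ and $X_{k-1}$, and open $z_j$ to its crowd and $X_{tj}$. With probability tending to one, there are no strays and every $\xi_j\le q+t^2$. The demand for $s_k$ is then $f_{k-1}\le(1-\varepsilon_0)f_k$. The demand for $z_j$ is at most $q+2t^2\le(1-\varepsilon_0)x_{t+1}$. By Lemma 1(a), all of $X_0$ receive $s_1$. This proves part 1.

**The strategies.** For $k\ge1$, a member of $X_k$ who is not a stray lists her acceptable schools in true order, omitting her second-to-last, which we call $b$. All other students accept at most two schools and report truthfully, which is optimal for them.

Let $\mathcal E$ be the event that there are no strays and that every $e$-school is filled by its crowd. Its probability is at least $(1-o(1))2^{2-\ell}$, and it is independent of the other crowds. If $\mathcal E$ occurs and $a_1$ is also filled by its crowd, then $X_1$ fills $s_1$ and shuts out $X_0$. This has probability at least $2^{-\ell}$, as part 2 requires.

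It remains to check that the list of a student $i\in X_k$ is optimal. The following bounds hold conditional on any lottery. School $s_k$ is always in her menu, since $X_k$ is its top class and has exactly $f_k$ members. She accepts $\ell+1$ schools, so she need only decide which one to omit. Relative to the complete list, omitting $b$ loses at most
$$\gamma\,P(a_k\notin M_i).\tag{6}$$
We show that every other omission loses more.

**Omitting $s_k$.** Take $j=1$ if $k<t$, and let $j$ index her subgroup if $k=t$. Suppose that $\mathcal E$ occurs and $\xi_j\ge x_{k+2}$. If $k=1$, suppose also that $a_1$ is filled by its crowd. Then $z_j$ rejects all of $R_{jh}$ for every $h$ with $2\le h\le\min\{k+1,t\}$.

For each such $h$, group $X_h$ fills $s_h$. Indeed, suppose that $u\ge1$ of its members remained at $a_h$. The other $f_h-u$ would be at $s_h$, and would push at least $f_h-u$ members of $Y_h$ to $a_h$. These students and the $4t$ members of $R_{jh}$ outrank $X_h$ there. So $a_h$ would hold at least $f_h+4t$ students, which exceeds its capacity.

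This argument shows that $a_k\notin M_i$ when $k\ge2$. For $k<t$, it also applies to $h=k+1$ when $i$ lists $s_{k+1}$ alone, so $b\notin M_i$. For $k=t$, the crowd fills $b=z_j$. Hence $s_k$ is the only acceptable school in her menu, and omitting it loses at least
$$2^{-\ell-2}\,\varphi(x_{k+2}).\tag{7}$$
For $k=1$, (5) gives $\varphi(x_3)\ge t^{-12}$, so (7) exceeds (6).

For $k\ge2$, we bound (6). Suppose that there are at most $t$ strays and that every $\xi_j\le x_k-t$. Then no $z_j$ rejects a member of $R_{jk}$. Until $a_k$ first rejects someone, $s_k$ rejects no more students than there are strays applying to it. So $a_k$ receives at most $f_k+t$ applications and never rejects anyone. Therefore
$$P(a_k\notin M_i)\le t^{-186t}+t^2\,P(\xi_1>x_k-t).\tag{8}$$
By (5), the right side tends to zero uniformly in $k$. Also by (5), and because $t^3/q\le\ln t$,
$$\varphi(x_{k+2})\ge t^{-50t-3},\qquad P(\xi_1>x_k-t)\le q\,\varphi(x_k-t)\le t^{183}\varphi(x_{k+2}).$$
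Thus (6) is at most $2t^{-15}\varphi(x_{k+2})$, which is smaller than (7).

**Omitting $a_k$ or an $e$-school.** A school with $t^{10}$ seats is filled by its crowd with probability at least $1/2$. By the central limit theorem, its crowd leaves at least $t^5$ seats with probability at least $1/20$, and this is enough for all of $X_1\cup\dots\cup X_t$. So each $e$-school, and $a_1$ if $k=1$, is the best school in her menu with probability bounded below by a positive constant depending only on $\ell$. For $k\ge2$ the same holds for $a_k$, since $P(\mathcal E)$ is bounded below and (8) tends to zero. The utility gap below each of these schools is at least $1/(4\ell)$. Omitting any of them therefore loses more than $\gamma$. ∎

In these markets $\varepsilon_0$ is much larger than $(\Lambda/q)^{1/2}$. By Proposition 1, each member of $X_0$ would be matched with probability tending to one if lists had length one. Lengthening the list can therefore hurt them.

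### 3.2 Cover policy

**Proposition 4.** *For every $\ell\ge1$ there is a sequence of markets with $m=\ell+1$ schools, satisfying Assumptions 1 and 2, with $q\to\infty$ and $\Lambda=O(\ln q)$, in which each of $2q/5$ students is matched:*

1. *with probability tending to one in the benchmark with $\varepsilon=1/4$;*
2. *with probability tending to one in every equilibrium under the Reveal policy, for any list length;*
3. *with probability at most $1/4+o(1)$ in every equilibrium under the Cover policy with lists of length $m-1$.*

*Proof.* Let $q$ be a large multiple of $20$, and let $\gamma=q^{-4}$. With probability tending to one there are no strays. Let $\tau_k=k/(10\ell)$ for $k<\ell$, and $\tau_\ell=9/10$. School $g_k$, for $1\le k\le\ell$, has $\lfloor\tau_kq^2\rfloor$ seats and no priorities, and there are $q^2$ students who accept only $g_k$.

School $h$ has $q$ seats and gives priority to $q$ *neighbors*. The neighbors accept every school. Their utility is $1-k/(2\ell)$ for $g_k$ when $k<\ell$, is $1/4+1/(100\ell^2)$ for $g_\ell$, and is $1/4$ for $h$. Finally, $2q/5$ *outsiders* accept only $h$.

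For part 1, close $g_1,\dots,g_{\ell-1}$, open $g_\ell$ to lottery numbers up to $0.67$, and open $h$ to all. With probability tending to one, the demand for $g_\ell$ is $(0.67+o(1))q^2$ and the demand for $h$ is $(0.73+o(1))q$. Both are below three quarters of the respective capacities. Lemma 1(a) gives part 1, and Proposition 1 then gives part 2.

For part 3, note that $h$ is always in a neighbor's menu. Whatever the other neighbors list, the law of large numbers shows that, outside an event of vanishing probability, $g_k$ is in her menu exactly when $\pi_i\le\tau_k$. She must omit one school without knowing $\pi_i$. Relative to the complete list:

- omitting $g_k$, for $k<\ell$, loses at least $1/(20\ell^2)-o(1)$;
- omitting $h$ loses $1/40-o(1)$;
- omitting $g_\ell$ loses at most $1/(100\ell^2)$.

So in every equilibrium, each neighbor who is not a stray omits $g_\ell$ and lists all the other schools. With probability tending to one, at least $(0.9-o(1))q$ neighbors then attend $h$. At most $(0.1+o(1))q$ seats remain for the $0.4q$ outsiders. The outsiders are symmetric, so part 3 follows. ∎

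## 4 Conclusion

When students know their lottery numbers and schools are large, capping preference lists costs no more than removing a vanishing fraction of seats. This holds for arbitrary priorities and in every equilibrium. For lists of length two or more, the worst-case fraction is of order $(\Lambda^2/q)^{1/3}$, and publishing more about the lottery does not improve this order. When the lottery is hidden, being unable to list even one school can impose a loss on others that does not vanish.

The market behind the cube root uses many priority classes and finely balanced rejection cycles. We do not know whether common or neighborhood priorities give the square-root rate for every list length. It also remains open how the guarantee deteriorates when students' preferences share an unknown common component.
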